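\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\oB}{\overline{B}}
\newcommand{\Va}{\textup{(V$_\alpha$)}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\title{A characterisation of the atomic decomposition\\ for non-uniformly local tent spaces}
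\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the local tent spaces over a metric measure space admit atomic decompositions if and only if the admissible balls have a covering property of Vitali type.
As consequences, we obtain decompositions at the optimal scale under local doubling alone, treat smooth potentials and hyperbolic spaces beyond the doubling range, and find the exact threshold for admissibility in the Gaussian setting.
\end{abstract}

\section{Introduction}

The atomic decomposition of tent spaces goes back to Coifman, Meyer, and Stein \cite{CMS85}, and is the usual route from square function estimates to atoms and molecules in Hardy spaces.
It was carried over to doubling metric measure spaces by Russ \cite{eR07}, and to uniformly local tent spaces by Carbonaro, McIntosh, and Morris \cite{CMM13}.
For the Gaussian measure $d\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx$, Maas, van Neerven, and Portal \cite{MvNP12} proved it on the region $\{(y,t):t<m(y)\}$, where $m(y)=\min(1,|y|^{-1})$ is the \emph{admissibility function} of Mauceri and Meda \cite{MM07}.

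Amenta and Kemppainen \cite{AK15} placed these local theories in a common framework, with a general measure $\gamma$ and a general admissibility function $m$.
Call a ball $B(y,t)$ \emph{$\alpha$-admissible} if $t\le\alpha m(y)$, and call an atom over such a ball an \emph{$\alpha$-atom}.
Their main result \cite[Theorem 4.5]{AK15} decomposes the tent space $\ft^{1,q}(\gamma)$, $1\le q<\infty$, into $5$-atoms under three hypotheses: the metric space is complete, it is geometrically doubling, and $\gamma$ is doubling on $\alpha$-admissible balls for every $\alpha$.
They expected that completeness could be dropped or weakened.
They also cautioned that decompositions into $\alpha$-atoms for every $\alpha>1$, known in the Gaussian case from \cite{MvNP12}, might be unavailable in general \cite[Remark 4.6]{AK15}.

Later work has varied the norms and the cones.
Song and Wu \cite{SW21} treat Muckenhoupt weights, and Lin and Zhu \cite{LZ26} treat local tent spaces built on ball quasi-Banach function spaces, in both cases over doubling spaces.
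Fraccaroli \cite{mF21} identifies the Euclidean tent spaces, for all exponents, with outer $L^p$ spaces in the sense of Do and Thiele \cite{DT15}.
Forzani, Scotto, and Urbina \cite{FSU25} decompose Gaussian tent spaces on the whole upper half-space, using cones whose width is capped at the Mauceri--Meda scale.
In each of these works the measure is doubling on the balls that define the cones.

In this article we determine exactly when the decomposition into atoms over admissible balls holds.
Our main result, Theorem \ref{main}, assumes none of the three hypotheses above.
It states that, for any $0<p<q<\infty$, the space $\ft^{p,q}(\gamma)$ decomposes into $\alpha$-atoms if and only if the following condition \Va{} is satisfied: whenever finitely many admissible balls are almost filled by a set $E$, \emph{half} of them can be enclosed in $\alpha$-admissible balls of total measure $\lesssim\gamma(E)$.
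In particular, the answer does not depend on $p$ or $q$.
The same condition characterises the duality between $\ft^{1,q}(\gamma)$ and $\ft^{\infty,q'}(\gamma)$.
Appendix \ref{half} shows that the theorem becomes false if `half' is replaced by `all'.

The condition can be checked in practice.
Local doubling alone implies it for every $\alpha>1$, which settles both points raised in \cite{AK15} and also removes geometric doubling.
The range $\alpha>1$ is optimal, and so is the rate at which our constant grows as $\alpha\to1$ (Corollary \ref{doublingcor}).
Local doubling is, however, far from necessary.
The global tent spaces of hyperbolic space have atomic decompositions.
For a potential $\phi$ on $\RR^n$, convex or not, which satisfies the Hessian condition of \cite{AK15}, the admissibility function $\min(1,|\nabla\phi|^{-1})$ used there may be replaced by a constant.
For the Gaussian measure in dimension $n\ge2$ and a radial Lipschitz function $m$, the decomposition holds precisely when
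\begin{equation*}
  \limsup_{|y|\to\infty}\frac{m(y)}{|y|}<1
\end{equation*}
(Corollary \ref{gauss}), whereas local doubling forces $m(y)\lesssim|y|^{-1}$.

\section{Admissible balls and the covering condition}\label{setting}

Throughout, $(X,d)$ is a separable metric space, $\gamma$ is a Borel measure on $X$, and $m\colon X\to(0,\infty]$ is a Borel function.
We write $B(y,t)=\{x:d(x,y)<t\}$ and $\oB(y,t)=\{x:d(x,y)\le t\}$, and regard the centre $c_B$ and the radius $r_B\in(0,\infty)$ as part of the data of a ball $B$.
Our only standing assumption, which is needed to define the tent spaces, is that
\begin{equation*}
  0<\gamma(B(y,t))<\infty\qquad\text{whenever }0<t<m(y).
\end{equation*}
It follows that $\gamma$ is $\sigma$-finite.\footnote{Geometrically doubling spaces are separable, so the setting of \cite{AK15} is included. Global tent spaces correspond to $m=\infty$.}
For $\alpha\ge1$ we put
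\begin{equation*}
  \cB_\alpha:=\{B\text{ an open ball}:\ r_B\le\alpha m(c_B),\ \gamma(B)<\infty\}.
\end{equation*}

Since $m$ is merely measurable, a null set of centres has to be discarded.
Let $X_0$ consist of those $y$ for which $\gamma(B(y,\eta)\cap\{m>s\})>0$ for all $\eta>0$ and $s<m(y)$.
Its complement is the union, over rational $s$, of the parts of $\{m>s\}$ lying outside the support of $\gamma|_{\{m>s\}}$, and is therefore null by separability.
If $m$ is lower semicontinuous, then $X_0=X$.

A \emph{test ball} is a closed ball $P=\oB(y,t)$ with $y\in X_0$ and $0<t<m(y)$.
We say that $P$ is \emph{$\eps$-filled} by a Borel set $E$ if $\gamma(P\sm E)<\eps\gamma(P)$, and that a family of balls \emph{encloses} $P$ if a single member of the family contains $P$.
The covering condition is as follows.

\begin{description}
\item[(V$_\alpha$)] There exist $\eps\in(0,1)$ and $V<\infty$ with the following property.
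If $\gamma(E)<\infty$ and $P_1,\dots,P_N$ are test balls, not necessarily distinct, which are $\eps$-filled by $E$, then some finite family $\{B_j\}\subset\cB_\alpha$ with
\begin{equation*}
  \sum_j\gamma(B_j)\le V\gamma(E)
\end{equation*}
encloses $P_i$ for at least $N/2$ indices $i$.
\end{description}

We will verify \Va{} by Vitali's selection procedure, as in \cite{mK14} and \cite[Lemma 4.2]{AK15}.
The difference is that we only ask for suitable parts of the selected balls to be disjoint, and that the enlarged balls need not be concentric with them.

\begin{lem}\label{cores}
Let $\mathcal P$ be a collection of test balls.
Suppose that each $P\in\mathcal P$ has a Borel `core' $G_P\subset P$ and an `envelope' $P^*\in\cB_\alpha$ such that
\begin{enumerate}[\upshape(a)]
\item $\gamma(P^*)\le C\gamma(G_P)$, and
\item $P'\subset P^*$ whenever $P'\in\mathcal P$, $r_{P'}\le r_P$, and $G_{P'}\cap G_P\ne\varnothing$.
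\end{enumerate}
Then any finitely many members of $\mathcal P$ which are $(2C)^{-1}$-filled by $E$ are all enclosed by a finite subfamily of $\cB_\alpha$ of total measure at most $2C\gamma(E)$.
In particular, \Va{} holds if the test balls can be divided into finitely many such collections.
\end{lem}

\begin{proof}
Go through the given balls in order of non-increasing radius, and select a ball if its core misses the cores of those already selected.
By (b), the envelopes of the selected balls enclose all the given balls.
Since $P\subset P^*$, each given ball satisfies
\begin{equation*}
  \gamma(G_P\sm E)\le(2C)^{-1}\gamma(P^*)\le\tfrac12\gamma(G_P),
\end{equation*}
and hence $\gamma(P^*)\le2C\gamma(G_P\cap E)$.
Now sum over the selected balls, whose cores are disjoint.
\end{proof}

We apply this lemma to three classes of examples.

\begin{example}[Locally doubling measures]\label{exdoubling}
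Consider the following condition.
\begin{description}
\item[(D)] There exist $\beta\in(1,2]$ and $C_0,n>0$ such that
\begin{equation*}
  \gamma(B(y,R))\le C_0(R/r)^n\gamma(B(y,r))\qquad\text{whenever }0<r\le R<\beta m(y).
\end{equation*}
\end{description}
By iteration, (D) holds with $\beta=2$ as soon as $\gamma(2B)\lesssim\gamma(B)$ for $B\in\cB_1$.
It is thus implied by the doubling hypothesis of \cite{AK15}.

\begin{claim}\label{cldoubling}
Condition \textup{(D)} implies \Va{} for every $\alpha>1$.
For $1<\alpha\le\beta$, one can take $\eps$ independent of $\alpha$ and $V\lesssim(\alpha-1)^{-n}$.
\end{claim}

\begin{proof}
As $\cB_\alpha$ increases with $\alpha$, we may assume that $\alpha\le\beta$.
For $P=\oB(y,t)$ take
\begin{equation}\label{standard}
  G_P=B\big(y,\tfrac12(\alpha-1)t\big),\qquad P^*=B(y,\alpha t).
\end{equation}
If $t'\le t$ and the core of $P'=\oB(y',t')$ meets $G_P$, then $d(y,y')<(\alpha-1)t$, so that $P'\subset P^*$.
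Lemma \ref{cores} therefore applies with the constant $C(\alpha)=C_0(4/(\alpha-1))^n$.

Put $\eps=(2C(\beta))^{-1}$, and let $P_1,\dots,P_N$ be $\eps$-filled by $E$.
The lemma at scale $\beta$ shows that $U=\bigcup_iP_i$ has measure at most $2C(\beta)\gamma(E)$.
Since $P_i\subset U$, we may apply it again at scale $\alpha$, with $U$ in place of $E$.
This gives \Va{} with $V=4C(\alpha)C(\beta)$.
\end{proof}
\end{example}

\begin{example}[Potentials at the curvature scale]\label{expot}
Let $X=\RR^n$ and $d\gamma=e^{-\phi}\,dx$ with $\phi\in C^2(\RR^n)$, and let $m\colon\RR^n\to(0,\infty)$ be Lipschitz.
We impose the following condition.
\begin{description}
\item[(P)] There exist $\beta\in(1,2]$, $\kappa\in(0,1)$, and $M\ge1$ such that, for every $y$, one of the estimates
\begin{equation*}
  m(y)|\nabla\phi|\le M,\qquad -\kappa g(y)I\le m(y)\Hess\phi\le Mg(y)I
\end{equation*}
holds throughout $B(y,\beta m(y))$. Here $g(y)$ is the infimum of $|\nabla\phi|$ over that ball.
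\end{description}
The first alternative describes the doubling scale.
The second allows $m$ to be of the order of $|\nabla\phi|/\|\Hess\phi\|$, which is a lower bound for the radii of curvature of the level sets of $\phi$.

For instance, suppose that $\|\Hess\phi\|\le M_0|\nabla\phi|$ wherever $|\nabla\phi|>1$; this is condition (H) of \cite{AK15}.
Then (P) holds for the constant function $m=1/(4M_0)$, with $\beta=2$ and $\kappa=e/4$.
Indeed, $\log\max(1,|\nabla\phi|)$ is $M_0$-Lipschitz, so $|\nabla\phi|\le e\max(1,g(y))$ on $B(y,2m)$.
This gives the first alternative if $g(y)\le1$, and the second if $g(y)>1$.

\begin{claim}\label{clpot}
Condition \textup{(P)} implies \Va{} for every $\alpha>1$.
\end{claim}

Beyond the doubling scale, a fixed share of the mass of a ball lies in a thin cap.\footnote{For the Gaussian measure this is familiar from the study of the non-centred maximal function; see \cite{FSSU02}.}
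We use this cap as the core, and enlarge the ball in the direction away from it.

\begin{proof}
Assume that $\alpha\le\beta$, let $L$ be the Lipschitz constant of $m$, and fix $\delta>0$ such that
\begin{equation*}
  1+3\delta\le\beta,\qquad\kappa(1+\delta)<1,\qquad1+2\delta\le\alpha(1-L\delta).
\end{equation*}
Let $\Lambda\ge32M^2$ be a constant to be chosen.
Given a test ball $P=\oB(y,t)$, pick a point $\xi$ at which $\phi|_P$ is minimal, and write $a=|\nabla\phi(\xi)|$.
If the second alternative holds at $y$, then $g(y)\le a$ and $t<m(y)$ give
\begin{equation}\label{hess}
  -\frac{\kappa a}{t}I\le\Hess\phi\le\frac{Ma}{t}I\qquad\text{on }B(y,\beta t).
\end{equation}
Call $P$ \emph{steep} if the second alternative holds at $y$ and $at>\Lambda$.
If $P$ is not steep, then $t|\nabla\phi|\le(1+3M)\Lambda$ on $B(y,\beta t)$.
The density $e^{-\phi}$ is then uniformly comparable to a constant on that ball, and the choice \eqref{standard} satisfies the hypotheses of Lemma \ref{cores}.
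It remains to treat the steep balls.

If $P$ is steep, then $a>0$, so $\xi\in\partial P$ and $\nabla\phi(\xi)=av$, where $v=(y-\xi)/t$ is the inward unit normal.
Define
\begin{equation*}
  G_P=\{x\in P:(x-\xi)\cdot v<1/a\}.
\end{equation*}
Note that $P=\{x:|x-\xi|^2\le2t(x-\xi)\cdot v\}$.
Together with \eqref{hess}, this shows that every $x\in G_P$ satisfies
\begin{equation}\label{cap}
  |x-\xi|^2\le\frac{2t}{a},\qquad\phi(x)\le\phi(\xi)+1+M,\qquad
  |\nabla\phi(x)-av|\le\frac{\sqrt2Ma}{\sqrt{at}}\le\frac a4.
\end{equation}
For $1/(2a)<h<1/a$, the slice of $G_P$ on which $(x-\xi)\cdot v=h$ has squared radius $2th-h^2\ge t/(2a)$.
Hence
\begin{equation}\label{capmass}
  \gamma(G_P)\gtrsim_{n,M}e^{-\phi(\xi)}a^{-1}(t/a)^{(n-1)/2}.
\end{equation}

Now let $P'=\oB(y',t')$ be a steep ball with $t'\le t$ and with data $\xi',a',v'$, and suppose that $x\in G_P\cap G_{P'}$.
In this paragraph the implicit constants depend only on $M$.
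Comparing both $av$ and $a'v'$ with $\nabla\phi(x)$ by means of \eqref{cap}, we find that $a'\eqsim a$ and $|v-v'|\lesssim(at')^{-1/2}$.
The vector $w=\xi-\xi'+t'(v-v')$ therefore satisfies $|w|^2\lesssim t/a$, and
\begin{align*}
  w\cdot v&=(\xi-x)\cdot v+(x-\xi')\cdot v'+(x-\xi')\cdot(v-v')+\tfrac12t'|v-v'|^2\\
  &\le0+\frac1{a'}+\Big(\frac{2t'}{a'}\Big)^{1/2}|v-v'|+\tfrac12t'|v-v'|^2\lesssim\frac1a.
\end{align*}
Put $T=(1+\delta)t$ and $y^*=\xi+Tv$.
Then $y^*-y'=(T-t')v+w$ and $T-t'\ge\delta t$, so
\begin{equation*}
  |y^*-y'|\le T-t'+w\cdot v+\frac{|w|^2}{2(T-t')}<T-t'+\frac ba,
\end{equation*}
where $b>0$ depends only on $M$ and $\delta$.
Thus $P'\subset P^*:=B(y^*,T+b/a)$, which is property (b) of Lemma \ref{cores}.

We now choose $\Lambda\ge b/\delta$, so that $b/a\le\delta t$.
Since $|y^*-y|=\delta t$, we have $P^*\subset B(y,\beta t)$ and
\begin{equation*}
  r_{P^*}\le(1+2\delta)t\le\alpha(1-L\delta)t\le\alpha m(y^*).
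\end{equation*}
Hence $P^*\in\cB_\alpha$.
For $x\in P^*$ write $s=a(x-\xi)\cdot v+2b$.
Expanding the inequality $|x-y^*|^2<(T+b/a)^2$ and using $b/a\le2T$, we get $|x-\xi|^2<2Ts/a$; in particular $s>0$.
By \eqref{hess},
\begin{equation*}
  \phi(x)-\phi(\xi)\ge a(x-\xi)\cdot v-\frac{\kappa a}{2t}|x-\xi|^2\ge\big(1-\kappa(1+\delta)\big)s-2b.
\end{equation*}
Integrating over the slices orthogonal to $v$ and recalling \eqref{capmass}, we conclude that
\begin{equation*}
  \gamma(P^*)\lesssim e^{2b-\phi(\xi)}\int_0^\infty e^{-(1-\kappa(1+\delta))s}\Big(\frac{ts}a\Big)^{(n-1)/2}\,\frac{ds}a\lesssim\gamma(G_P).
\end{equation*}
This is property (a).
\end{proof}
\end{example}

\begin{example}[Hyperbolic spaces]\label{exhyp}
Let $X$ be a geodesic space which is Gromov hyperbolic, meaning that for some $\delta\ge0$ and all $x,y,z,w\in X$,
\begin{equation}\label{fourpoint}
  d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\ d(x,w)+d(y,z)\}+2\delta.
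\end{equation}
Suppose that $\gamma$ is doubling on balls of radius at most $1$, and that for some $h>0$ we have $\gamma(B(y,t))\eqsim e^{ht}$ uniformly in $y\in X$ and $t\ge1$.
Rank one symmetric spaces of non-compact type have these properties, as do regular trees of degree at least three with their length measure.

\begin{claim}\label{clhyp}
For every admissibility function, including $m=\infty$, condition \Va{} holds for all $\alpha>1$.
\end{claim}

\begin{proof}
Fix $o\in X$, write $|x|=d(x,o)$, and let $L$ be a large constant.
The measure is doubling up to any fixed radius, so \eqref{standard} takes care of the test balls of radius less than $\max\{L+1,(2L+2\delta)/(\alpha-1)\}$.
For any other test ball $P=\oB(y,t)$ we set
\begin{equation*}
  G_P=\{x\in P:|x|>|y|+t-2L\},\qquad P^*=B(y,t+2L+2\delta)\in\cB_\alpha.
\end{equation*}

If $|y|\le L$, then $P\sm G_P\subset\oB(o,t-L)$.
If $|y|>L$, let $z$ be the point at distance $L$ from $y$ on a geodesic from $y$ to $o$.
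For $x\in P\sm G_P$, \eqref{fourpoint} gives $d(x,z)+|y|\le|y|+t-L+2\delta$, so that $P\sm G_P\subset\oB(z,t-L+2\delta)$.
In both cases $\gamma(P\sm G_P)\lesssim e^{-hL}\gamma(P)$.
For $L$ large enough we thus have $\gamma(G_P)\ge\gamma(P)/2\gtrsim_L\gamma(P^*)$.

Finally, if $P'=\oB(y',t')$ has $t'\le t$ and $x\in G_P\cap G_{P'}$, then
\begin{equation*}
  d(y,y')\le\max\{t+|y'|,\ t'+|y|\}-|x|+2\delta<t-t'+2L+2\delta
\end{equation*}
by \eqref{fourpoint}.
Hence $P'\subset P^*$, and Lemma \ref{cores} applies.
\end{proof}
\end{example}

\section{Local tent spaces and their atoms}\label{tents}

We return to a general triple $(X,\gamma,m)$.
The admissible region
\begin{equation*}
  D=\{(y,t)\in X\times(0,\infty):t<m(y)\}
\end{equation*}
carries the measure $d\nu=d\gamma(y)\,dt/t$.
For $z=(y,t)\in D$ we abbreviate $B_z=B(y,t)$.
The \emph{tent} over a set $O\subset X$ is the relatively closed set $T(O)=\{z\in D:B_z\subset O\}$.
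From now on $0<p<q<\infty$ and $\theta:=p/q$.\footnote{As in \cite{AK15}, the case $q=\infty$ is left aside. All our cones have aperture one. For $p=q$ see Remark \ref{countable}.}

\begin{dfn}
The \emph{local tent space} $\ft^{p,q}(\gamma)$ consists of the measurable functions $f$ on $D$ for which $\|f\|_{p,q}:=\|\cA_qf\|_{L^p(\gamma)}$ is finite, where
\begin{equation*}
  \cA_qf(x)=\Big(\int_D\one_{B_z}(x)|f(z)|^q\,\frac{d\nu(z)}{\gamma(B_z)}\Big)^{1/q}.
\end{equation*}
\end{dfn}

By Fubini's theorem, every Borel set $F\subset X$ satisfies
\begin{equation}\label{fubini}
  \int_F(\cA_qf)^q\,d\gamma=\int_D\frac{\gamma(B_z\cap F)}{\gamma(B_z)}|f(z)|^q\,d\nu(z).
\end{equation}
If $f$ vanishes outside $T(O)$ for an open set $O$, then $\cA_qf$ vanishes outside $O$, and H\"older's inequality gives
\begin{equation}\label{holder}
  \|f\|_{p,q}^p\le\gamma(O)^{1-\theta}\Big(\int_D|f|^q\,d\nu\Big)^\theta.
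\end{equation}

\begin{dfn}
An \emph{$\alpha$-atom} is a function $a$ which vanishes outside $T(B)$ for some $B\in\cB_\alpha$ and satisfies $\|a\|_{L^q(\nu)}\le\gamma(B)^{1/q-1/p}$.
An \emph{$\alpha$-atomic decomposition} of $f$ is an almost everywhere convergent expansion $f=\sum_k\lambda_ka_k$ into $\alpha$-atoms with $\sum_k|\lambda_k|^p<\infty$.
When $p>1$ we require in addition that the sets $\{a_k\ne0\}$ be disjoint.
\end{dfn}

For $p=1$ these are the atoms of \cite{AK15}.
For every $p$, an atomic decomposition satisfies
\begin{equation}\label{pointwise}
  |f|^p\le\sum_k|\lambda_k|^p|a_k|^p\qquad\text{almost everywhere}.
\end{equation}
Minkowski's inequality in $L^{q/p}$ then gives $(\cA_qf)^p\le\sum_k|\lambda_k|^p(\cA_qa_k)^p$.
Since $\|a_k\|_{p,q}\le1$ by \eqref{holder}, we always have
\begin{equation}\label{easy}
  \|f\|_{p,q}^p\le\sum_k|\lambda_k|^p.
\end{equation}
Applying this to the tails shows that the series also converges in $\ft^{p,q}(\gamma)$.

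Let $K_\alpha=K_\alpha(p,q)\in[1,\infty]$ be the infimum of all $K\ge1$ such that each $f\in\ft^{p,q}(\gamma)$ has an $\alpha$-atomic decomposition with $\sum_k|\lambda_k|^p\le K^p\|f\|_{p,q}^p$.

\begin{rmk}\label{uniform}
If $K_\alpha=\infty$, then some element of $\ft^{p,q}(\gamma)$ has no $\alpha$-atomic decomposition at all.
Indeed, choose $f_j$ with $\|f_j\|_{p,q}\le2^{-j}$, all of whose decompositions have $\sum_k|\lambda_k|^p\ge j$.
The function $f=(\sum_j|f_j|^q)^{1/q}$ satisfies $\|f\|^p_{p,q}\le\sum_j\|f_j\|^p_{p,q}<\infty$.
Multiplying a decomposition of $f$ by $f_j/f$ (with $0/0=0$) would decompose every $f_j$ with the same coefficients, which is impossible.
\end{rmk}

\begin{rmk}\label{countable}
For each rational $s>0$, fix a countable dense subset $Y_s$ of $X_0\cap\{m>s\}$.
The countably many tents over the balls $B(y',s)\in\cB_1$, $y'\in Y_s$, contain every $(y,t)\in D$ with $y\in X_0$.
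They therefore cover almost all of $D$.
In the diagonal case, where $\ft^{q,q}(\gamma)=L^q(\nu)$, splitting $f$ along these tents gives an atomic decomposition without any hypothesis.
This is why we assume $p<q$.
\end{rmk}

Lower bounds for $K_\alpha$ come from \emph{Carleson functions}, by which we mean those $f\in\ft^{p,q}(\gamma)$ with $\int_{T(B)}|f|^q\,d\nu\le\gamma(B)$ for all $B\in\cB_\alpha$.

\begin{lem}\label{testing}
If $K=K_\alpha$ is finite, then
\begin{equation}\label{test}
  \int_D|f|^q\,d\nu\le K^p\|f\|_{p,q}^p\qquad\text{for every Carleson function }f.
\end{equation}
Consequently, if $O$ is an open set of finite measure, $S\subset T(O)$, $0<\nu(S)<\infty$, and $\nu(S\cap T(B))\le A\nu(S)\gamma(B)$ for all $B\in\cB_\alpha$, then
\begin{equation}\label{lower}
  K_\alpha\ge\big(A\gamma(O)\big)^{-(1/p-1/q)}.
\end{equation}
\end{lem}

\begin{proof}
Let $f=\sum_k\lambda_ka_k$ be a decomposition of a Carleson function, with $a_k$ associated with the ball $B_k$.
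By \eqref{pointwise} and H\"older's inequality,
\begin{equation*}
  \int_D|f|^q\,d\nu\le\sum_k|\lambda_k|^p\int_{T(B_k)}|a_k|^p|f|^{q-p}\,d\nu
  \le\sum_k|\lambda_k|^p\gamma(B_k)^{\theta-1}\gamma(B_k)^{1-\theta}.
\end{equation*}
This proves \eqref{test}.
For \eqref{lower}, take $|f|^q=(A\nu(S))^{-1}\one_S$ and use \eqref{holder}.
\end{proof}

\section{The characterisation}

\subsection{Atomic decomposition}

We first pass from finite lists of balls to subsets of $D$.
The relevant sets are the enlarged tents
\begin{equation*}
  T_\eps(E):=\{z\in D:\gamma(B_z\sm E)<\eps\gamma(B_z)\},
\end{equation*}
which are Borel by Fubini's theorem.

\begin{lem}\label{exhaust}
Assume \Va{} with constants $\eps$ and $V$.
Let $\gamma(E)<\infty$, let $S\subset T_\eps(E)$ be Borel, and let $\sigma\ll\nu$ be a measure with $\sigma(S)<\infty$.
Then there are countably many balls $B_j\in\cB_\alpha$ and disjoint Borel sets $S_j\subset S\cap T(B_j)$, covering $\sigma$-almost all of $S$, such that
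\begin{equation*}
  \sum_j\gamma(B_j)^{1-\theta}\sigma(S_j)^\theta\lesssim_\theta\big(V\gamma(E)\big)^{1-\theta}\sigma(S)^\theta.
\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\sigma(S)>0$.
We begin by finding finitely many $B_j\in\cB_\alpha$ with
\begin{equation}\label{quarter}
  \sum_j\gamma(B_j)\le V\gamma(E)\qquad\text{and}\qquad\sigma\Big(S\cap\bigcup_jT(B_j)\Big)\ge\tfrac14\sigma(S).
\end{equation}
For fixed $y$, only countably many $t<m(y)$ have $\gamma(\oB(y,t))\ne\gamma(B(y,t))$.
So for $\sigma$-almost every $(y,t)\in S$ these two numbers agree and $y\in X_0$.
For such a point we can choose $\eta>0$ so that $t+\eta$ is rational, $t+2\eta<m(y)$, and
\begin{equation*}
  \gamma(B(y,t+2\eta)\sm E)<\eps\gamma(B(y,t)).
\end{equation*}
With $Y_s$ as in Remark \ref{countable}, pick $y'\in Y_{t+\eta}$ such that $d(y,y')<\eta$.
The test ball $\oB(y',t+\eta)$ lies between $B(y,t)$ and $B(y,t+2\eta)$, and is thus $\eps$-filled by $E$.

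Only countably many test balls $P_1,P_2,\dots$ arise in this way.
The sets $R_i=(S\cap T(P_i))\sm\bigcup_{l<i}T(P_l)$ are disjoint and cover $\sigma$-almost all of $S$.
Choose rational numbers $0\le w_i\le\sigma(R_i)$, finitely many of them nonzero, with $\sum_iw_i\ge\sigma(S)/2$.
Apply \Va{} to a list in which the number of occurrences of $P_i$ is proportional to $w_i$.
The indices $i$ for which $P_i$ is enclosed carry at least half of $\sum_iw_i$, and $P_i\subset B_j$ implies $R_i\subset T(B_j)$.
This gives \eqref{quarter}.

Now remove these tents from $S$ and repeat.
At stage $l=0,1,\dots$ we obtain balls $B_{l,j}$, and we partition the removed set into pieces $S_{l,j}\subset T(B_{l,j})$.
The set remaining before stage $l$ has measure at most $(3/4)^l\sigma(S)$.
Hence the pieces cover $\sigma$-almost all of $S$, and by H\"older's inequality
\begin{equation*}
  \sum_l\sum_j\gamma(B_{l,j})^{1-\theta}\sigma(S_{l,j})^\theta
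  \le\big(V\gamma(E)\big)^{1-\theta}\sigma(S)^\theta\sum_l(3/4)^{l\theta}.\qedhere
\end{equation*}
\end{proof}

The next lemma goes in the opposite direction.
Its last step is a greedy selection of the kind used for outer $L^p$ spaces in \cite{DT15,mF21}.

\begin{lem}\label{necessity}
If \eqref{test} holds for some $K\in[1,\infty)$, then \Va{} holds with
\begin{equation*}
  \eps=(2K^p)^{-1/\theta}\qquad\text{and}\qquad V=2(2K^p)^{1/(1-\theta)}.
\end{equation*}
\end{lem}

\begin{proof}
Let the test balls $P_i=\oB(y_i,t_i)$, $1\le i\le N$, be $\eps$-filled by a set $E$ of finite measure, and write $U=\bigcup_iP_i$.
Note that $\gamma(E)>0$ and $\gamma(U)<\infty$.
We say that weights $w_1,\dots,w_N\ge0$ form a \emph{packing} if
\begin{equation*}
  \sum_{i:\,P_i\subset B}w_i\le\gamma(B)\qquad\text{for all }B\in\cB_\alpha.
\end{equation*}
Our first aim is to bound the total weight $W=\sum_iw_i$ of a packing.

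For small $\eta>0$ we have $t_i+3\eta<m(y_i)$ for all $i$.
Since $y_i\in X_0$, the sets
\begin{equation*}
  S_i=\big(B(y_i,\eta)\cap\{m>t_i+2\eta\}\big)\times(t_i+\eta,t_i+2\eta)\subset D
\end{equation*}
then have finite, positive $\nu$-measure.
Every $z\in S_i$ satisfies
\begin{equation*}
  P_i\subset B_z\subset B(y_i,t_i+3\eta).
\end{equation*}
The balls on the right decrease to $P_i$ as $\eta\to0$, so $S_i\subset T_\eps(E)$ when $\eta$ is small enough.
Define $f\ge0$ by $f^q=\sum_iw_i\nu(S_i)^{-1}\one_{S_i}$.
The function $\cA_qf$ vanishes outside $U_\eta=\bigcup_iB(y_i,t_i+3\eta)$, and \eqref{fubini} gives
\begin{equation*}
  \int_X(\cA_qf)^q\,d\gamma=W,\qquad\int_{X\sm E}(\cA_qf)^q\,d\gamma\le\eps W.
\end{equation*}
Moreover $f$ is a Carleson function, because $T(B)$ can meet $S_i$ only if $P_i\subset B$.
By \eqref{test}, and H\"older's inequality on $E$ and on $U_\eta\sm E$,
\begin{equation*}
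  W\le K^p\big(\gamma(E)^{1-\theta}W^\theta+\gamma(U_\eta)^{1-\theta}(\eps W)^\theta\big).
\end{equation*}
Letting $\eta\to0$ and using $K^p\eps^\theta=1/2$, we obtain
\begin{equation}\label{absorb}
  W^{1-\theta}\le K^p\gamma(E)^{1-\theta}+\tfrac12\gamma(U)^{1-\theta}.
\end{equation}

The particular weights $w_i=\gamma(P_i\sm\bigcup_{l<i}P_l)$ form a packing with $W=\gamma(U)$.
For these, \eqref{absorb} yields $\gamma(U)^{1-\theta}\le2K^p\gamma(E)^{1-\theta}$.
Substituting this back into \eqref{absorb} shows that \emph{every} packing satisfies
\begin{equation}\label{packing}
  W\le\tfrac12V\gamma(E).
\end{equation}

Finally, give each index the weight $w=V\gamma(E)/N$.
If there is a ball $B\in\cB_\alpha$ such that the remaining indices $i$ with $P_i\subset B$ have total weight greater than $\gamma(B)$, select $B$ and delete those indices.
Repeat this until no such ball exists, which happens after at most $N$ steps.
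The selected balls have total measure at most $Nw=V\gamma(E)$, and they enclose $P_i$ for every deleted index $i$.
Assigning weight $w$ to the surviving indices and weight zero to the others gives a packing.
By \eqref{packing}, at most $N/2$ indices survive.
\end{proof}

\begin{thm}\label{main}
For every $\alpha\ge1$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Condition \Va{} holds.
\item For all $0<p<q<\infty$, every $f\in\ft^{p,q}(\gamma)$ has a decomposition $f=\sum_k\lambda_ka_k$ into $\alpha$-atoms, with the sets $\{a_k\neq0\}$ disjoint, such that
\begin{equation*}
  \sum_k|\lambda_k|^p\eqsim\|f\|_{p,q}^p.
\end{equation*}
\item For some $0<p<q<\infty$, every $f\in\ft^{p,q}(\gamma)$ has an $\alpha$-atomic decomposition.
\end{enumerate}
If \textup{(i)} holds with constants $\eps$ and $V$, then $K_\alpha\lesssim_{p,q}\eps^{-1/q}V^{1/p-1/q}$.
\end{thm}

\begin{proof}
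Clearly (ii) implies (iii).
If (iii) holds, then $K_\alpha<\infty$ by Remark \ref{uniform}, and Lemmas \ref{testing} and \ref{necessity} give (i).

Assume (i), let $f\in\ft^{p,q}(\gamma)$, and write $u=\cA_qf$ and $d\sigma=|f|^q\,d\nu$.
As in \cite{CMS85}, we sort the points of $D$ according to the density of the level sets of $u$.
For $k\in\ZZ$ put
\begin{equation*}
  E_k=\{u>2^k\},\qquad A_k=T_\eps(E_k)\sm T_\eps(E_{k+1}).
\end{equation*}
The sets $T_\eps(E_k)$ decrease with $k$.
Their intersection is empty, since $\eps<1$ and $\gamma(E_k)\to0$ as $k\to\infty$.
On the other hand, \eqref{fubini} with $F=\{u=0\}$ shows that $\gamma(B_z\cap\{u=0\})=0$ for $\sigma$-almost every $z$.
For such $z$ we have $\gamma(B_z\sm E_k)\to0$ as $k\to-\infty$.
Thus the disjoint sets $A_k$ cover $\sigma$-almost all of $D$.

If $z\in A_k$, then $\gamma(B_z\sm E_{k+1})\ge\eps\gamma(B_z)$.
By \eqref{fubini} again,
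\begin{equation*}
  \sigma(A_k)\le\frac1\eps\int_{\{u\le2^{k+1}\}}u^q\,d\gamma<\infty.
\end{equation*}
Summing geometric series under the integral sign, we get
\begin{equation}\label{sums}
  \sum_k2^{kp}\gamma(E_k)\lesssim_p\|f\|_{p,q}^p,\qquad
  \sum_k2^{k(p-q)}\sigma(A_k)\lesssim_{p,q}\frac1\eps\|f\|_{p,q}^p.
\end{equation}

Apply Lemma \ref{exhaust} to $A_k\subset T_\eps(E_k)$, obtaining balls $B_k^j$ and sets $S_k^j$.
Discard the pieces with $\sigma(S_k^j)=0$, and define
\begin{equation*}
  \lambda_k^j=\gamma(B_k^j)^{1/p-1/q}\sigma(S_k^j)^{1/q},\qquad a_k^j=f\one_{S_k^j}/\lambda_k^j.
\end{equation*}
The $a_k^j$ are $\alpha$-atoms living on disjoint sets, and $f=\sum_{k,j}\lambda_k^ja_k^j$ holds $\nu$-almost everywhere.
Since $p(1-\theta)+(p-q)\theta=0$, the lemma, H\"older's inequality, and \eqref{sums} give
\begin{align*}
  \sum_{k,j}(\lambda_k^j)^p
  &\lesssim V^{1-\theta}\sum_k\big(2^{kp}\gamma(E_k)\big)^{1-\theta}\big(2^{k(p-q)}\sigma(A_k)\big)^\theta\\
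  &\lesssim V^{1-\theta}\eps^{-\theta}\|f\|_{p,q}^p.
\end{align*}
Together with \eqref{easy}, this proves (ii) and the bound for $K_\alpha$.
\end{proof}

\begin{rmk}
The proof in \cite{AK15} works with level sets of the functional of aperture three, and so relies on a change of aperture obtained from a vector-valued maximal inequality.
No maximal inequality or change of aperture is used above.
By Claims \ref{cldoubling}, \ref{clpot}, and \ref{clhyp}, statement (ii) holds for all $\alpha>1$ in each of the examples of Section \ref{setting}.
\end{rmk}

\subsection{Duality, the scale of the atoms, and Gaussian admissibility}

Our first corollary shows that \Va{} also governs duality.
For $1<q<\infty$, let $\ft^{\infty,q'}(\gamma)$ be the space of functions $g$ on $D$ with
\begin{equation*}
  \|g\|_{\infty,q'}=\sup_{B\in\cB_\alpha}\Big(\frac1{\gamma(B)}\int_{T(B)}|g|^{q'}\,d\nu\Big)^{1/q'}<\infty.
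\end{equation*}

\begin{cor}
Let $\alpha\ge1$ and $1<q<\infty$.
The pairing $\langle f,g\rangle=\int_Df\overline g\,d\nu$ identifies $\ft^{\infty,q'}(\gamma)$ with $\ft^{1,q}(\gamma)^*$, with equivalent norms, if and only if \Va{} holds.
\end{cor}

\begin{proof}
Suppose that $|\langle f,g\rangle|\le K\|f\|_{1,q}\|g\|_{\infty,q'}$.
If $f$ is a Carleson function, then $g=|f|^{q-1}$ has $\|g\|_{\infty,q'}\le1$.
Pairing it with $|f|$ gives \eqref{test} for $p=1$, and \Va{} follows from Lemma \ref{necessity}.

The converse is the usual argument of \cite{CMS85}.
H\"older's inequality on each atom and Theorem \ref{main} give $\int_D|fg|\,d\nu\le K_\alpha\|f\|_{1,q}\|g\|_{\infty,q'}$.
Now let $\Lambda\in\ft^{1,q}(\gamma)^*$.
By \eqref{holder}, its restriction to $L^q(T(B))$, $B\in\cB_\alpha$, is represented by a function $g_B$ with $\|g_B\|_{L^{q'}(T(B))}\le\gamma(B)^{1/q'}\|\Lambda\|$.
Any two of these functions agree almost everywhere on their common domain.
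By Remark \ref{countable} they define a single function $g$ on $D$, and $\|g\|_{\infty,q'}\le\|\Lambda\|$.
The bounded functionals $\Lambda$ and $\langle\cdot,g\rangle$ agree on atoms, and hence everywhere.
\end{proof}

The next corollary contains \cite[Theorem 4.5]{AK15}.\footnote{The case $q=1$ of that theorem is covered by Remark \ref{countable}.}
The space $X$ need not be complete or geometrically doubling.

\begin{cor}\label{doublingcor}
Assume \textup{(D)}.
Then $\ft^{p,q}(\gamma)$ decomposes into $\alpha$-atoms for all $0<p<q<\infty$ and all $\alpha>1$, and
\begin{equation*}
  K_\alpha\lesssim(\alpha-1)^{-n(1/p-1/q)}\qquad(1<\alpha\le\beta).
\end{equation*}
On Gaussian $\RR^n$ with $m(y)=\min(1,|y|^{-1})$, the two sides are comparable for $1<\alpha\le3/2$, and $K_1=\infty$.
\end{cor}

\begin{proof}
The first assertion follows from Claim \ref{cldoubling} and Theorem \ref{main}.
In the Gaussian case the density is uniformly comparable to a constant on each ball $B(y,2m(y))$, so (D) holds with $\beta=2$ and with $n$ equal to the dimension.

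For the lower bound, let $0<\delta\le1/2$ and $1\le\alpha\le1+\delta$, and consider
\begin{equation*}
  S=B(0,1)\times(1-\delta,1)\subset T(B(0,2)).
\end{equation*}
If $B\in\cB_\alpha$ and $(y,t)\in S\cap T(B)$, then $\gamma(B)\gtrsim1$ and $|y-c_B|\le r_B-t\le2\delta$.
Hence $\nu(S\cap T(B))\lesssim\delta^n\nu(S)\gamma(B)$, and \eqref{lower} gives $K_\alpha\gtrsim\delta^{-n(1/p-1/q)}$.
Take $\delta=\alpha-1$ if $\alpha>1$, and let $\delta\to0$ if $\alpha=1$.
\end{proof}

\begin{cor}\label{gauss}
Let $\gamma$ be the Gaussian measure on $\RR^n$, $n\ge2$, and let $m\colon\RR^n\to(0,\infty)$ be radial and Lipschitz.
Let $\alpha>1$ and $0<p<q<\infty$.
Then every element of $\ft^{p,q}(\gamma)$ has an $\alpha$-atomic decomposition if and only if $\limsup_{|y|\to\infty}m(y)/|y|<1$.
\end{cor}

\begin{proof}
Suppose that $m(y)\le c|y|$ for $|y|\ge R_0$, where $c<1$, and choose $\beta\in(1,2]$ with $\beta c<1$.
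Here $\nabla\phi(x)=x$ and $\Hess\phi=I$.
For $|y|\ge R_0$ we have $g(y)\ge(1-\beta c)|y|\gtrsim m(y)$, which is the second alternative in (P).
The first alternative holds for $|y|\le R_0$, since $m$ is bounded there.
Claim \ref{clpot} and Theorem \ref{main} now give the decomposition.
The converse follows from Proposition \ref{large} and Remark \ref{uniform}.
\end{proof}

\begin{rmk}
Local doubling covers only a small part of this range.
For fixed $s>0$ and $B=B(y,s/|y|)$, a change of variables gives
\begin{equation*}
  \lim_{|y|\to\infty}\frac{\gamma(2B)}{\gamma(B)}=\frac{\int_{B(0,2s)}e^{x_1}\,dx}{\int_{B(0,s)}e^{x_1}\,dx}\ge e^s.
\end{equation*}
So (D) forces $m(y)\lesssim|y|^{-1}$ for large $|y|$.
\end{rmk}

\appendix

\section{Large balls for the Gaussian measure}

Here we prove the negative half of Corollary \ref{gauss}.
The obstruction comes from balls that resemble half-spaces: a ball containing two of them must reach much closer to the origin than they do, unless their directions almost coincide.

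\begin{prop}\label{large}
Let $\gamma$ be the Gaussian measure on $\RR^n$, $n\ge2$.
Let $m\colon\RR^n\to(0,\infty]$ be radial and continuous, with $\limsup_{|y|\to\infty}m(y)/|y|\ge1$.
Then $K_\alpha=\infty$ for all $\alpha\ge1$ and $0<p<q<\infty$.
\end{prop}

\begin{proof}
Regard $m$ as a function of the radius, and put $\rho=\sqrt R+\max(R-m(R),0)$.
Then $R-\rho<m(R)$, and along a suitable sequence $R\to\infty$ we have $\rho\to\infty$ and $\rho/R\to0$.
Take $R$ in this sequence so large that $R\ge2\rho\ge4$.
For sufficiently small $\eta\in(0,1/(3\rho))$, the set
\begin{equation*}
  S=\big\{(y,t):\big||y|-R\big|<\eta,\ \ R-\rho+\eta<t<R-\rho+2\eta\big\}
\end{equation*}
is contained in $D$.
For $(y,t)\in S$ and $\omega=y/|y|$ we have
\begin{equation*}
  B(R\omega,R-\rho)\subset B(y,t)\subset O:=\{x:|x|>\rho-1/\rho\},
\end{equation*}
and $\gamma(O)\lesssim\rho^{n-2}e^{-\rho^2/2}$.
Let $\sigma$ be the restriction of $\nu$ to $S$, normalised to have mass one.
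Under $\sigma$, the direction $\omega$ is uniformly distributed on the unit sphere.

Let $B$ be any ball whose tent meets $S$.
Then $r_B\ge R-\rho\ge\rho$, and $\ell:=\dist(0,B)\le\rho$.
If $\ell\le1$, then $B$ contains a unit ball lying in $B(0,3)$, so that $\sigma(T(B))\le1\lesssim\gamma(B)$.

Suppose instead that $\ell>1$, and put $v=c_B/|c_B|$.
Since $B\subset\{x:x\cdot v>\ell\}$, the inclusion $B(R\omega,R-\rho)\subset B$ forces $R\,\omega\cdot v-(R-\rho)\ge\ell$, that is, $|\omega-v|^2\le2(\rho-\ell)/R$.
Therefore
\begin{equation*}
  \sigma(T(B))\lesssim\Big(\frac{\rho-\ell}R\Big)^{(n-1)/2}.
\end{equation*}
On the other hand, $B$ contains $B(2\ell v,\ell)$, which contains the cylinder
\begin{equation*}
  \{(\ell+h)v+x':\ 1/(2\ell)<h<1/\ell,\ x'\perp v,\ |x'|<1/2\}.
\end{equation*}
On this cylinder $|x|^2\le\ell^2+4$.
Writing $s=\rho(\rho-\ell)\le\rho^2-\ell^2$, we get
\begin{equation*}
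  \gamma(B)\gtrsim\ell^{-1}e^{-\ell^2/2}\ge\rho^{-1}e^{-\rho^2/2}e^{s/2}.
\end{equation*}

As $s^{(n-1)/2}e^{-s/2}$ is bounded, in all cases $\sigma(T(B))\le A\gamma(B)$ with
\begin{equation*}
  A\lesssim1+\rho e^{\rho^2/2}(R\rho)^{-(n-1)/2}.
\end{equation*}
Thus $A\gamma(O)\lesssim\gamma(O)+(\rho/R)^{(n-1)/2}\to0$, and \eqref{lower} completes the proof.
\end{proof}

\section{Enclosing all of the balls}\label{half}

In the examples of Section \ref{setting} we could enclose every ball in the list.
We now construct, for $\alpha\ge2$, a space which satisfies \Va{} but does not have this stronger property for any $\eps$ and $V$.

For each $N\ge1$ take a set $Z_N$ with $2N$ elements, the set $F_N$ of its $N$-element subsets, and two further points $o_N$ and $h_N$.
Form a graph on $X_N=\{o_N,h_N\}\cup Z_N\cup F_N$ by joining $o_N$ to every other point, any two points of $Z_N$ to each other, and each $y\in F_N$ to its elements.
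Let $X$ be the disjoint union of the $X_N$.
Distinct points are at distance $1$ if they are joined, and at distance $2$ otherwise.
Give $o_N$ mass $1$ and $h_N$ mass $N$, and spread mass $1$ evenly over $Z_N\cup F_N$.
Set $m=2$ on $\bigcup_NF_N$ and $m=1$ elsewhere.

As sets, the members of $\cB_\alpha$ are the singletons and the balls $B(x,2)$.
The test balls are the singletons and the sets $P_y=B(y,2)=\{o_N,y\}\cup y$, where $y\in F_N$.
Moreover, $P_y\subset B(x,2)$ exactly when $x\in P_y$.

Consider a list of test balls which are $\frac12$-filled by $E$.
The singletons in the list lie in $E$, and enclose themselves at a total cost of at most $\gamma(E)$.
If the list contains some $P_y$ with $y\in F_N$, then $o_N\in E$, because $\gamma(P_y)\le2$.
By averaging, some $z\in Z_N$ belongs to at least half of the listed $y\in F_N$, counted with multiplicity.
The ball $B(z,2)$ contains the corresponding $P_y$ and has measure at most $2\gamma(\{o_N\})$.
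Summing over $N$ proves \Va{} with $\eps=1/2$ and $V=3$.

On the other hand, all the $P_y$ with $y\in F_N$ lie in the set $E=X_N\sm\{h_N\}$, which has measure $2$.
Consider a family that encloses them all.
If it includes $B(o_N,2)=X_N$, its total measure exceeds $N$.
If not, and if it includes exactly $k$ balls $B(z,2)$ with $z\in Z_N$, then it must also include $\binom{2N-k}{N}\ge N+1-k$ of the sets $P_y$.
Each of these balls contains $o_N$, so the total measure again exceeds $N$.
Since $N$ is arbitrary, no bound of the form $V\gamma(E)$ is possible.

\end{document}
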